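\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb R}
\def\CE{\mathcal E}
\def\CG{\mathcal G}
\def\CL{\mathcal L}
\def\CX{\mathcal X}
\def\be{\mathbf e}
\def\sT{\mathsf T}
\def\Fm{\mathfrak m}
\def\eps{\varepsilon}
\def\lx{\langle x\rangle}
\def\dist{\operatorname{dist}}
\def\ls{\lesssim}

\title{Convergence to double layers and triple junctions\\ in 2D parabolic Allen-Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system $\partial_tu-\Delta u=-\nabla V(u)$ in the plane, for a real analytic multi-well potential $V$ and for initial data which are bounded, integrable perturbations of a heteroclinic double layer or of a triple junction. We prove that the solution converges to a single stationary solution, at an algebraic rate, if and only if the region where it is not close to a flat interface keeps a bounded diameter. This condition always holds below an energy threshold, whatever the size of the perturbation. We also prove that a stationary double layer or triple junction is asymptotically stable if and only if it is a local minimizer of the energy. The one-dimensional heteroclinics are assumed non-degenerate, but no symmetry and no spectral condition is imposed on the two-dimensional solutions.
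\end{abstract}

\section{Introduction}

Let $V:\R^k\to[0,+\infty)$ be a potential with finitely many zeros, called wells. We are interested in the long time behavior of
\begin{equation}\label{flow}
\partial_tu-\Delta u=-\nabla V(u)\quad\text{in }(0,+\infty)\times\R^2 .
\end{equation}
The stationary system
\begin{equation}\label{stat}
\Delta W=\nabla V(W)\quad\text{in }\R^2
\end{equation}
has two basic families of solutions with no scalar counterpart. A \emph{double layer} is a straight interface along which the profile passes from one heteroclinic orbit to another. Such solutions were found by Alama, Bronsard and Gui \cite{ABG} and, without symmetry, by Schatzman \cite{Sch}; see also \cite{Fus,MS,Smy}. A \emph{triple junction} consists of three interfaces meeting at a point. It was constructed by Bronsard, Gui and Schatzman \cite{BGS} and, without symmetry, by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}.

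When the two heteroclinics have different energies, Oliver-Bonafoux \cite{OB} showed, under a bound on the difference, that the double layer is replaced by a traveling wave. In Section 3.1 of that paper he points out that the stability of these objects under \eqref{flow} is open, even in the stationary case. We address the stationary case, for both families.

\medskip
\textit{Question:} Are the minimizing double layers and triple junctions stable? More generally, does a solution of \eqref{flow} with the same behavior at spatial infinity converge to a stationary solution?
\medskip

There is no comparison principle for \eqref{flow}, and the spectrum of the linearized operator reaches zero because interfaces can be bent slowly. Moreover, the kernel of this operator is in general unknown for solutions obtained by minimization. Our answer draws on two lines of work.
\begin{enumerate}
\item Simon \cite{Sim} proved convergence for analytic gradient flows on compact domains, without any knowledge of the kernel, by reducing to the finite-dimensional inequality of \L ojasiewicz \cite{Loj}.
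\item Otto, Scholtes and Westdickenberg \cite{OSW} obtained relaxation rates without a spectral gap by combining energy estimates with a duality argument for integrable data.
\end{enumerate}
We use the first idea in the core of the junction and the second on its arms. The two are linked by the balance of forces and of torques.

\tableofcontents

\section{Statement and discussion of the results}

\subsection{Assumptions and definitions}

Set $E(q)=\int_\R\frac12|q'|^2+V(q)$. The next two assumptions are in force throughout the paper.

\medskip\noindent\textbf{(H1)} $V\geq0$ is real analytic, the set $\Sigma=\{V=0\}$ is finite, $D^2V$ is positive definite on $\Sigma$, and $\nabla V(u)\cdot u>0$ for $|u|\geq R_0$.

\medskip\noindent\textbf{(H2)} $N\in\{2,3\}$, the wells $a_1,\dots,a_N$ are distinct, and $a_{N+1}=a_1$. For each $j$, $q_j$ is a solution of $q''=\nabla V(q)$ going from $a_j$ to $a_{j+1}$. The operator $-\partial_r^2+D^2V(q_j)$ is non-negative and its kernel is spanned by $q_j'$. The distinct unit vectors $\be_1,\dots,\be_N$ are ordered counterclockwise and satisfy Young's law
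\begin{equation}\label{young}
\sum_j\sigma_j\be_j=0,\qquad\sigma_j:=E(q_j)=\int_\R|q_j'|^2 .
\end{equation}
If $N=2$, then $q_2(-\,\cdot)$ is not a translate of $q_1$.

\medskip
The case $N=2$ is that of double layers and $N=3$ that of triple junctions. The spectral condition on the $q_j$ is the one used in \cite{Sch,OB}. We translate $q_j$ so that $\int r|q_j'(r)|^2dr=0$.

Let $\nu_j=\be_j^\perp$. In the sector $\Omega_j=\{x:x\cdot\be_j\geq x\cdot\be_i\text{ for all }i\}$ we use the coordinates $s=x\cdot\be_j$ and $r=x\cdot\nu_j$. We put $\lx=s$ if $N=3$ and $\lx=\max\{s,|r|\}$ if $N=2$, so that $\lx$ is comparable to $|x|$.

A smooth bounded map $Q$ is a \emph{model} if, in each $\Omega_j$, the difference $Q-q_j(r)$ and its derivatives decay exponentially in $|x|$. We fix one model $Q$. A \emph{stationary wave} is a solution of \eqref{stat} which is a model. By Lemma \ref{ends}, every bounded solution which converges uniformly to translates of the $q_j$ becomes a stationary wave after a translation.

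With $e(u)=\frac12|\nabla u|^2+V(u)$, the renormalized energy is
\[
\CE(u)=\lim_{L\to\infty}\Big(\int_{\lx<L}e(u)\,dx-L\sum_j\sigma_j\Big).
\]
The limit exists if $u$ is bounded and has a translate in $Q+H^1$. By \eqref{young}, it is invariant under translations.

We consider initial data $u_0\in Q+L^1\cap L^\infty$. By standard parabolic theory the solution is global and bounded, and $|u|\leq R_0+1$ for large times. For $t>0$ one has $u(t)-Q\in H^2\cap L^1$, $\partial_tu(t)\in L^1\cap L^2$ and
\begin{equation}\label{diss}
\frac d{dt}\CE(u(t))=-D(t),\qquad D(t):=\|\partial_tu(t)\|_{L^2}^2 .
\end{equation}
Also, $D(t)\leq C\int_{t-1}^tD$ for $t\geq2$.

\begin{definition}\label{flat}
A map $u$ is \emph{$(\eps,R)$-flat about $\xi\in\R^2$} if there are $\eps$-Lipschitz functions $h_j$ on $[0,+\infty)$, with $h_j(0)=0$, such that
\[
|u(\xi+x)-q_j(r-h_j(s))|\leq\eps\qquad\text{for all }x\in\Omega_j\text{ with }|x|\geq R .
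\]
\end{definition}

\subsection{Convergence}

\begin{theorem}[Main theorem]\label{T1}
There is $\eps_0>0$, depending only on the data in \textup{(H1)} and \textup{(H2)}, such that for every $u_0\in Q+L^1\cap L^\infty$ the following are equivalent.
\begin{enumerate}
\item There is $R$ such that, for all large $t$, $u(t)$ is $(\eps_0,R)$-flat about some point $\xi(t)$.
\item There are a stationary wave $W$ and $\kappa>0$ such that $\|u(t)-W\|_{H^2(\R^2)}=O(t^{-\kappa})$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Condition 1 puts no restriction on the motion of $\xi(t)$, nor on the solution inside $B_R(\xi(t))$. The limit may be degenerate or unstable, and its existence is not assumed.

\subsection{Stability}

Write $\|v\|_*=\|v\|_{L^1}+\|v\|_{L^\infty}$.

\begin{theorem}\label{T2}
For a stationary wave $W$, the following are equivalent.
\begin{enumerate}
\item \textbf{Local minimality.} $\CE(W+v)\geq\CE(W)$ for all $v\in H^1$ with $\|v\|_*$ small enough.
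\item \textbf{Stability.} For each $\eps>0$ there is $\delta>0$ such that $\|u_0-W\|_*\leq\delta$ implies $\|u(t)-W\|_{L^\infty}\leq\eps$ for all $t\geq0$.
\item \textbf{Asymptotic stability.} There are $\delta_0,\kappa,C>0$ with the following property. If $\delta:=\|u_0-W\|_*\leq\delta_0$, then $\|u(t)-W\|_{L^2\cap L^\infty}\leq C\delta^\kappa$ for all $t\geq0$, and there is a stationary wave $W_\infty$ with $\CE(W_\infty)=\CE(W)$ and
\[
\|u(t)-W_\infty\|_{H^2}\leq Ct^{-\kappa}\qquad(t\geq1).
\]
\end{enumerate}
In particular, a stationary wave which minimizes the energy under compactly supported perturbations is asymptotically stable.
\end{theorem}

\subsection{Large perturbations}

Condition 1 of Theorem \ref{T1} can be checked on the energy when the heteroclinics are minimizing.

\medskip\noindent\textbf{(H3)} $\Sigma=\{a_1,\dots,a_N\}$. If $N=3$, the minimizers of $E$ among curves from $a_j$ to $a_{j+1}$ are exactly the translates of $q_j$. If $N=2$, the minimizers from $a_1$ to $a_2$ are exactly the translates of $q_1$ and of $q_2(-\,\cdot)$.

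\medskip
If the slices $Z(s,\cdot)$ of a map $Z$ go from $a_j$ to $a_{j+1}$, its excess on an interval $I$ is
\[
\CX_j(Z;I)=\int_I\Big(\tfrac12\|\partial_sZ\|_{L^2(\R)}^2+E(Z(s,\cdot))-\sigma_j\Big)ds .
\]
A \emph{defect} is a bounded solution of \eqref{stat} with $0<\CX_j(Z;\R)<\infty$ for some $j$. Let $\delta_*$ be the infimum of the excess over all defects, with $\delta_*=+\infty$ if there are none. It is positive by Remark \ref{gap}. Let $\Fm$ be the infimum of $\CE$ over the bounded maps in $Q+H^1$. It is finite if $N=2$, and also if $N=3$ and a minimizing junction exists.

\begin{theorem}\label{T3}
Assume \textup{(H3)} and $\Fm>-\infty$. Let $u_0\in Q+L^1\cap L^\infty$, and suppose that $\CE(u(t_0))<\Fm+\delta_*$ for some $t_0>0$. Then $u(t)$ converges in $H^2$ to a stationary wave, at an algebraic rate.
\end{theorem}

\subsection{Ideas of the proofs}

Simon's method cannot be applied as it stands. Bending an arm of $W$ by a height $\delta L^{-1/2}$ over a length $L$ is a small perturbation in $H^2$. It changes both the energy and the $L^2$ norm of its gradient by amounts of order $L^{-2}$. Hence no inequality $|\CE-\CE(W)|^{1-\theta}\leq CD^{1/2}$ with $\theta>0$ holds near $W$.

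We replace it by an estimate of the form
\[
\CE-\CE(W)\ls\|H\|_{L^2}D^{1/2}+D^{(1+\theta)/2},
\]
where $H$ is the displacement of the arms. The finite-dimensional reduction alone leaves an error involving the forces which the arms exert on the core, and this error is too large. However, for $N\leq3$ the only balanced system of such forces is the one produced by a rotation. It can therefore be removed by rotating the core (Proposition \ref{local}).

The same symmetries show that $H$ approximately solves a heat equation on $N$ half-lines, with one Dirichlet and $N-1$ Neumann conditions. For integrable data, this makes $\|H\|_{L^2}$ much smaller than the length of the trajectory. An iteration over dyadic times then shows that this length is finite.

\subsection{Examples}

Let $V$ be analytic with exactly two minimizing heteroclinics between its two wells, both non-degenerate. Then Schatzman's minimizing double layer converges exponentially at infinity \cite{Sch,Fus}, and Theorems \ref{T1}--\ref{T3} apply.

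For three wells with equal tensions and unique non-degenerate minimizing connections, Geng \cite{G1} proved that the minimizing junctions of \cite{AG,SS} converge along each arm to a translate of the heteroclinic. For analytic $V$ they are therefore asymptotically stable.

Explicit examples are the quartic potential of \cite{G2} and the potentials $\frac12|P(z)|^2$, $P$ a complex cubic, of Ao, Fei, Wei and Yan \cite{AFWY}, such as $\frac12|1-z^3|^2$. In these cases the minimizing junction with given ends is unique, so $W_\infty=W$ in Theorem \ref{T2}.

The solutions of \cite{ABG,BGS} are obtained by minimizing among symmetric maps. Under (H1) and (H2), Theorem \ref{T2} says that they are stable exactly when they remain local minimizers without this constraint.

\section{Earlier work and open problems}

The stability of \emph{planar} fronts in several dimensions is well understood. We mention Kapitula \cite{Kap} for systems, Matano, Nara and Taniguchi \cite{MNT} for the scalar Allen-Cahn equation, and de Rijk and van Winden \cite{dRvW} for non-localized perturbations. These works use the invariance of the front in the transverse directions, which is lost here. In dimension two, Gallay and Slijep\v cevi\'c \cite{GS} showed that a bounded solution of a gradient system approaches equilibria locally along a sequence of times. This does not select a limit.

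For triple junctions, the closest results that we know of are elliptic. The paper \cite{AFWY} proves that, for its class of potentials, the bounded Jacobi fields are the translations. The weighted linear theory in Lemma \ref{red} is modeled on that of scalar solutions with several ends \cite{dPKP}, and a version for junctions appears in \cite{AFWY}. The balance identities are classical \cite{Gui,G2}, and the decomposition of a slice into a translation and a remainder goes back to \cite{Sch}.

The equivalence of stability and local minimality for analytic gradient flows is due to Absil and Kurdyka \cite{AK} in finite dimension. Weighted \L ojasiewicz inequalities without a spectral gap were developed by Deruelle and Ozuch \cite{DO1,DO2} for the Ricci flow on ALE spaces. The duality argument of \cite{OSW} was adapted to a free boundary problem in \cite{OSW2}.

Several questions are not settled here. Our exponent $\kappa$ is not optimal. We do not describe the solutions above the threshold of Theorem \ref{T3}, where defects may escape along the arms. We do not treat $N\geq4$, where there are balanced systems of forces which do not come from a rotation, nor waves with non-zero speed.

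\section{The functional setting}

\subsection{Notation}

We write $A\ls B$ for $A\leq CB$. The constant $c>0$ may decrease from line to line. Put
\[
f(u)=-\Delta u+\nabla V(u),\qquad D=\|f(u)\|_{L^2}^2,\qquad\sT(u)=e(u)I-(\partial_iu\cdot\partial_lu)_{i,l},
\]
so that $\operatorname{div}\sT(u)=f(u)\cdot\nabla u$. For $u=q_j(r-y)$ one has $\sT=|q_j'(r-y)|^2\,\be_j\otimes\be_j$.

Fix $K_0$ such that solutions of \eqref{flow} with $|u|\leq R_0+1$ are bounded by $K_0$ in $C^3$ after a unit time. A map $u$ is \emph{admissible} if $\|u\|_{C^3}\leq K_0$, $f(u)\in L^1\cap L^2$, and a translate of $u$ lies in $Q+H^2$. Thus $u(t)$ is admissible for large $t$. For an admissible map, the flux of $\sT$ through $\{\lx=L\}$ tends to $\sum\sigma_j\be_j=0$. Hence
\begin{equation}\label{mom}
\int_{\R^2}f(u)\cdot\nabla u\,dx=0 .
\end{equation}

\subsection{Coordinates which follow the interfaces}

Fix $\mu\in(0,\frac14)$ such that $\{|r|\leq4\mu s\}\subset\Omega_j$. For $S\geq1$, let $\chi_j=\eta_1(s/S)\eta_2(r/s)$ be a smooth cut-off supported in $\{s\geq S,\ |r|\leq3\mu s\}$ and equal to $1$ on
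\[
K_j=\{s\geq2S,\ |r|\leq2\mu s\}.
\]
A \emph{pair} $z=(h,w)$ consists of Lipschitz functions $h_1,\dots,h_N$ on $[0,+\infty)$, constant on $[0,2S]$, and of a bounded Lipschitz map $w:\R^2\to\R^k$. We set
\begin{gather*}
G_z=\sum_j\chi_jh_j(s)\nu_j,\qquad M_z=\nabla G_z,\qquad\omega_z=(w,\nabla w),\\
\|z\|^2=|h(0)|^2+\|h'\|_{L^2}^2+\|w\|_{H^1}^2,\qquad|z|_\infty=\|M_z\|_{L^\infty}+\|\omega_z\|_{L^\infty}.
\end{gather*}
Other pairs are written $\zeta=(g,\varphi)$. Let $m(x)=\exp(-c\dist(x,\bigcup_j\R_+\be_j))$, with $c$ small. Since $|h(s)|\leq|h(0)|+s^{1/2}\|h'\|_{L^2}$, we have, uniformly in $S$,
\begin{equation}\label{hardy}
\int m|M_z|^2\ls\|z\|^2 .
\end{equation}

If $\|M_z\|_{L^\infty}\leq\frac12$, we define $u_z$ by
\[
u_z\circ\Psi=Q+w,\qquad\Psi=\mathrm{id}+G_z ,
\]
and we put $J(z)=\CE(u_z)-\CE(Q)$. The map $\Psi$ preserves the sets $\{\lx<L\}$. So $J$ is the renormalized integral of
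\[
\Big(\tfrac12|\nabla(Q+w)(I+M_z)^{-1}|^2+V(Q+w)\Big)\det(I+M_z).
\]
We denote by $dJ$ and $d^2J$ the integrals of the derivatives of this Lagrangian. In particular $dJ(0)[\zeta]=\int\sT(Q):M_\zeta+f(Q)\cdot\varphi$, and this integrand is $O(e^{-c|x|}(|M_\zeta|+|\varphi|))$.

Let $z_0$ be a pair with $|\omega_{z_0}|\ls m$, and let $z=z_0+\zeta$. At $z_0$, the quantities $|\nabla(Q+w)|$, $|\nabla V|$ and $V^{1/2}$ are $O(m)$. Hence $d^2J(z_0)$ is bounded for $\|\cdot\|$. Write $M,\omega$ for $\zeta$, and $\tilde M,\tilde\omega$ for another pair $\tilde\zeta$. Taylor's formula gives
\begin{multline}\label{taylor}
\big|dJ(z)[\tilde\zeta]-dJ(z_0)[\tilde\zeta]-d^2J(z_0)[\zeta,\tilde\zeta]\big|\\
\ls\int|\tilde M|\big(m|M|^2+|\omega|^2\big)+|\tilde\omega|\big(m|M|^2+|M||\omega|+|\omega|^2\big),
\end{multline}
and, for $\tilde\zeta=(\tilde g,0)$,
\begin{equation}\label{shift}
\big|dJ(z)[\tilde\zeta]-dJ(z_0)[\tilde\zeta]\big|\ls\|\tilde\zeta\|\,\|\zeta\|+\|\tilde M\|_{L^\infty}\|\zeta\|^2 .
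\end{equation}
If $u=u_z$ is of class $C^2$ and $\zeta$ has compact support, a change of variables gives
\begin{equation}\label{var}
dJ(z)[\zeta]=\int f(u)\cdot\big(\varphi-(\nabla u\circ\Psi)G_\zeta\big)\circ\Psi^{-1}\,dx .
\end{equation}
Suppose that $z$ and $\zeta$ have finite norm, $g$ is bounded and $f(u)\in L^1\cap L^2$. Then \eqref{var} remains true, by cutting off $\zeta$ at a scale $L\to\infty$ and using dominated convergence.

Let $\mathbf 1_1,\dots,\mathbf 1_N$ be the standard basis of $\R^N$. The number $b_j=dJ(z)[(\mathbf 1_j,0)]$ is the transverse force carried by the $j$-th arm.

\begin{lemma}\label{force}
Let $u=u_z$ be admissible, with $\|z\|+|z|_\infty\leq K$. If $g-g_\infty\in H^1$ for some $g_\infty\in\R^N$, then
\begin{equation}\label{dual}
|dJ(z)[\zeta]-b\cdot g_\infty|\ls D^{1/2}\big(\|g-g_\infty\|_{H^1}+\|\varphi\|_{L^2}\big).
\end{equation}
Moreover, for every $L\geq1$,
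\begin{equation}\label{b}
\Big|\sum_jb_j\nu_j\Big|\ls D^{1/2},\qquad|b|\ls L^{1/2}D^{1/2}+L^{-1/2}\Theta .
\end{equation}
Here $\Theta=1$ in general. One may take $\Theta=\|z-z_0\|$ if $z_0$ is as above and $dJ(z_0)$ vanishes on all pairs $(g,0)$.
\end{lemma}

\begin{proof}
Estimate \eqref{dual} follows from \eqref{var}, because $|\nabla u\circ\Psi|\ls m+|\nabla w|$ and $H^1(\R_+)\subset L^\infty$. By \eqref{var} and \eqref{mom},
\[
\sum_jb_j\nu_j=\int f(u)\cdot\Big(\nabla u-\sum_j(\chi_j\circ\Psi^{-1})\,\partial_{\nu_j}u\otimes\nu_j\Big).
\]
The bracket is bounded in $L^2$. Indeed, on $K_j$ it reduces to $u_s$, with $u_s\circ\Psi=\partial_s(Q+w)-h_j'\partial_r(Q+w)$, and $m$ is square integrable outside the $K_j$. For the last estimate, let $g$ increase linearly from $0$ to $\mathbf 1_j$ on $[2S,2S+L]$. Apply \eqref{dual} and \eqref{shift} to the pair $(g,0)$, which has norm $L^{-1/2}$ and $|M|\ls1/L$.
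\end{proof}

\subsection{Coercivity on the arms}

Fix $\psi_j\in C_c^\infty(\R,\R^k)$ with $\int\psi_j\cdot q_j'=1$. A pair $(g,\varphi)$ is \emph{adapted} if $\int\varphi(s,r)\cdot\psi_j(r)\,dr=0$ for all $j$ and all $s\geq2S$. Given a weight $\rho$ on $[0,+\infty)$, which we also regard as the function $\rho(\lx)$, put
\[
\zeta^\rho=\Big(\int_0^s\rho g',\ \rho\varphi\Big),\qquad N_\rho(\zeta)^2=\int_0^\infty\rho|g'|^2+\int_{\R^2}\rho|\omega_\zeta|^2 .
\]

\begin{lemma}\label{coer}
Let $Q$ be any model. There are $c,\gamma_0>0$ such that the following holds for all large $S$, with $C$ depending on $S$. If $\zeta$ is adapted and $\rho>0$ is bounded with $0\leq\rho'\leq\gamma_0\rho$, then
\begin{align}
d^2J(0)[\zeta,\zeta^\rho]&\geq cN_\rho(\zeta)^2-C\rho(0)\|\zeta\|^2,\label{wg}\\
d^2J(0)[\zeta,\zeta]&\geq c\|\zeta\|^2-C\Big(|g(0)|^2+\int_{\lx<2S}|\varphi|^2\Big).\label{g}
\end{align}
\end{lemma}

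\begin{proof}
On $K_j$ the Lagrangian is $\frac12|\tilde u_s-h_j'\tilde u_r|^2+\frac12|\tilde u_r|^2+V(\tilde u)$, where $\tilde u=Q+w$. So the integrand of $d^2J(0)[\zeta,\zeta^\rho]$ is
\[
\rho\Big(|\varphi_s-g_j'q_j'|^2+|\varphi_r|^2+D^2V(q_j)\varphi\cdot\varphi\Big)+O\Big((\gamma_0+e^{-cS})\rho\,(m|g'|^2+|\omega_\zeta|^2)\Big).
\]
Since $\int(\varphi_s-g_j'q_j')\cdot\psi_j\,dr=-g_j'$, the first square controls $|g_j'|^2+\|\varphi_s\|_{L^2}^2$ on each slice. By (H2), the remaining quadratic form is coercive on the subspace of $H^1(\R)$ orthogonal to $\psi_j$. It remains coercive on $(-2\mu s,2\mu s)$ for large $s$, by a partition of unity, because $D^2V(q_j(r))\geq c$ for large $|r|$.

In the rest of $\{\lx\geq2S\}$, the model is exponentially close to a well. There the integrand is at least $c\rho|\omega_\zeta|^2$, up to terms containing a factor $e^{-c|x|}$. As $\rho\leq\rho(0)e^{\gamma_0\lx}$, these terms integrate to $O(e^{-cS}\rho(0)\|\zeta\|^2)$ if $\gamma_0$ is small.

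In $\{\lx<2S\}$ we have $g'=0$, and the integrand is at least $\rho(\frac12|\nabla\varphi|^2-C|\varphi|^2-C|g(0)|^2)$. Adding the three regions gives \eqref{wg}. For $\rho=1$ it gives \eqref{g}, since $\zeta-\zeta^1=(g(0),0)$.
\end{proof}

\begin{lemma}\label{chart}
There is $\eps_0>0$ with the following property. Let $u$ be admissible and $(\eps,R)$-flat about $0$, with $\eps\leq\eps_0$, and let $S$ be large in terms of $R$ and $\eps$. Then $u=u_z$ for an adapted pair $z=(h,w)$ such that $h-h_\infty\in H^1$ for a constant $h_\infty$, and
\begin{equation}\label{small}
\|M_z\|_{L^\infty}+\sup_{\lx\geq2S}|\omega_z|\ls\eps^{1/2},\qquad\CE(u)\geq c\|z\|^2-C .
\end{equation}
Put $d=1+\|h-h_\infty\|_{L^2}$. If $\CE(u)\leq K$ and $dD^{1/2}\leq1$, then for all $L\geq1$
\begin{equation}\label{tail}
\int_L^\infty|h'|^2+\int_{\lx>L}|\omega_z|^2\leq Ce^{-cL}+C_L(dD^{1/2})^{1/2}.
\end{equation}
The constants $C$ and $C_L$ depend on $u$ only through $S$ and $K$.
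\end{lemma}

\begin{proof}
By interpolation, on each unit disc far from the origin $u$ is $O(\eps^{1/2})$-close in $C^1$ to a translate of some $q_j$. For $s\geq2S$, define $h_j(s)$ by
\[
\int\big(u(s,r+h_j)-Q(s,r)\big)\cdot\psi_j(r)\,dr=0 .
\]
The derivative of the left-hand side in $h_j$ is close to $1$. So there is a unique solution near the function of Definition \ref{flat}, and $|h_j'|\ls\eps^{1/2}$. Extend $h_j$ by a constant and put $w=u\circ\Psi-Q$. This gives the first bound in \eqref{small}. Since a translate of $u$ lies in $Q+H^2$, we also get $h-h_\infty\in H^1$ and $w\in H^1$.

Write $J(z)=\int_0^1dJ(\lambda z)[z]\,d\lambda$ and use \eqref{taylor} with $z_0=0$. The remainder is $O(\eps^{1/2}\|z\|^2)$ outside $\{\lx<2S\}$ and is bounded inside. Together with \eqref{g}, this gives the second bound in \eqref{small} if $\eps_0$ is small.

Now let $\rho=\min\{1,e^{\gamma_0(s-L)}\}$. As $\rho$ is non-decreasing, $|M_{z^\rho}|+|\omega_{z^\rho}|\ls\eps^{1/2}\rho$ on $\{\lx\geq2S\}$. The remainder in \eqref{taylor} for $\tilde\zeta=z^\rho$ is then $O(\eps^{1/2}N_\rho(z)^2)+O(\rho(0))$, and $dJ(0)[z^\rho]=O(\rho(0))$. By \eqref{wg},
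\begin{equation}\label{tail0}
cN_\rho(z)^2\leq dJ(z)[z^\rho]+Ce^{-\gamma_0L}.
\end{equation}
The first component $g$ of $z^\rho$ differs from $h$ by a constant on $[L,+\infty)$. Hence $\|g-g_\infty\|_{H^1}\leq C_Ld$ and $|g_\infty|\leq C_Ld^{1/2}$. Optimizing in \eqref{b} gives $|b|\ls D^{1/4}$. Now \eqref{tail} follows from \eqref{dual} and \eqref{tail0}.
\end{proof}

From now on $\eps_0$ is fixed as in Lemma \ref{chart}. We decrease it a finite number of times below, in terms of the data in (H1) and (H2) only.

\begin{lemma}\label{ends}
Let $W$ be a bounded solution of \eqref{stat} such that $W-q_j(r-y_j)\to0$ uniformly as $|x|\to\infty$ in $\Omega_j$. Then $y_j=\xi\cdot\nu_j$ for some $\xi\in\R^2$, and $W(\xi+\cdot)$ is a stationary wave.
\end{lemma}

\begin{proof}
As in Lemma \ref{chart}, $W=u_z$ with $z$ adapted, $h$ bounded, and the first bound in \eqref{small} valid with a small $\eps$. We first check that $\|z\|<\infty$. Let $\eta$ be a cut-off in $\lx$ at scale $L$. By \eqref{var}, $dJ(z)[\eta^2z]=0$. Since $\int|\nabla\eta|^2=O(1)$ and $h,w$ are bounded,
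\[
d^2J(0)[z,\eta^2z]=d^2J(0)[\eta z,\eta z]+O(1).
\]
The remainder in \eqref{taylor} is $O(\eps^{1/2}\|\eta z\|^2+1)$. So \eqref{g} bounds $\|\eta z\|$ independently of $L$.

Therefore \eqref{tail0} applies, with $dJ(z)[z^\rho]=0$. It shows that $h-y$ and $w$ decay exponentially in $L^2$. By elliptic regularity, $W-q_j(r-y_j)$ decays exponentially in $\Omega_j$ together with its derivatives.

For any map $U$ with these asymptotics, the symmetry of $\sT$ and the normalization of the $q_j$ give
\begin{equation}\label{torque}
\int f(U)\cdot(x^\perp\cdot\nabla U)=-\sum_j\int r|q_j'(r-y_j)|^2dr=-\sum_j\sigma_jy_j .
\end{equation}
Thus $\sum\sigma_jy_j=0$. Since $N\leq3$, this hyperplane is exactly the range of $\xi\mapsto(\xi\cdot\nu_j)_j$.
\end{proof}

\section{Proof of the decay estimates}

\subsection{Reduction to finite dimension}

In this subsection and the next, $W$ is a stationary wave and we take $Q=W$. Constants may depend on $W$. Let $H^n_\gamma$ be the space of maps whose derivatives up to order $n$ lie in $e^{-\gamma\lx}L^2$.

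\begin{lemma}\label{red}
There are $\gamma>0$, $S$, maps $\Phi_1,\dots,\Phi_n\in C_c^\infty(\{\lx<S\})$, and an analytic family $z_p=(y(p),w_p)\in\R^N\times H^3_\gamma$, defined for small $p\in\R^n$ and vanishing at $p=0$, with the following properties.
\begin{enumerate}
\item $F(p):=J(z_p)$ is analytic, $\nabla F(0)=0$, $\int w_p\cdot\Phi_i=p_i$, and $dJ(z_p)[\zeta]=\sum_i\partial_iF(p)\int\varphi\cdot\Phi_i$.
\item $d^2J(z_p)[\zeta,\zeta]\geq c\|\zeta\|^2$ if $\zeta$ is adapted and $\varphi$ is orthogonal to the $\Phi_i$.
\item $\tau(p):=\sum_j\sigma_jy_j(p)$ equals $\nabla F(p)\cdot X(p)$ for an analytic vector field $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_\zeta=\varphi-G_\zeta\cdot\nabla W$ and $L_W=-\Delta+D^2V(W)$. Differentiating \eqref{var} gives $d^2J(0)[\zeta,\tilde\zeta]=\langle L_Wv_\zeta,v_{\tilde\zeta}\rangle$ for compactly supported $\tilde\zeta$. An adapted pair is determined by $v=v_\zeta$, through
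\[
g_j(s)=-\frac{\int v\cdot\psi_j\,dr}{\int W_r\cdot\psi_j\,dr}\qquad(s\geq2S).
\]
We may therefore regard the completion of the adapted pairs as a Hilbert space $\mathcal H$ of maps $v$, in which $C_c^\infty$ is dense. The formula for $g_j$ shows that increasing $S$ only replaces the norm of $\mathcal H$ by an equivalent one.

The negative terms in \eqref{g} are bounded by $\frac c2\|\zeta\|^2+C\|v\|_{L^2(B)}^2$ for some ball $B$. Take an orthonormal basis of $L^2(B)$ consisting of test functions. By Rellich's theorem, $d^2J(0)$ is coercive on the orthogonal of its first $n$ elements $\Phi_i$, if $n$ is large. We now increase $S$ so that $B\subset\{\lx<S\}$. Then $v=\varphi$ on $B$, and statement 2 holds at $p=0$.

We claim that, for $2\gamma\leq\gamma_0$ small, the operator
\[
(y,\varphi,\lambda)\mapsto\Big(L_Wv_{(y,\varphi)}-\sum_i\lambda_i\Phi_i,\ \big(\textstyle\int\varphi\cdot\Phi_i\big)_i\Big)
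\]
is an isomorphism from $\R^N\times H^3_\gamma\times\R^n$ onto $H^1_\gamma\times\R^n$. It is injective by coercivity. Let $(f_0,p)$ be in the target space. The Lax--Milgram theorem gives $v=v_\zeta\in\mathcal H$ and $\lambda$ with
\[
L_Wv=f_0+\sum\lambda_i\Phi_i,\qquad\int v\cdot\Phi_i=p_i .
\]
Test this equation with $\zeta^\rho$, where $\rho=e^{2\gamma\min\{s,L\}}$. By Young's convolution inequality,
\[
\Big\|e^{-\gamma s}\int_0^s\rho g'\Big\|_{L^2}\ls\|e^{-\gamma s}\rho g'\|_{L^2}\leq N_\rho(\zeta),
\]
so the right-hand side is $O(N_\rho(\zeta))$. By \eqref{wg}, $N_\rho(\zeta)$ is bounded independently of $L$. Hence $g$ has a limit $y$, with $e^{\gamma s}(g-y)\in L^2$, and $v-v_{(y,0)}\in H^0_\gamma$. Elliptic regularity gives $v-v_{(y,0)}\in H^3_\gamma$, and the claim follows.

For $z=(y,w)$ with $y$ constant, the Euler--Lagrange expression of $J$ with respect to $w$ is $\det(I+M_z)\,f(u_z)\circ\Psi$. It is an analytic map from a neighborhood of $0$ in $\R^N\times H^3_\gamma$ to $H^1_\gamma$. This is because $V$ is analytic, $H^3_\gamma$ is an algebra, and $W$ is exponentially close to the wells on the support of $M_z$. Its derivative at $0$ is $L_Wv_{(y,w)}$.

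The analytic implicit function theorem now gives $z_p$ and $\lambda(p)$ such that $f(u_{z_p})=\sum\lambda_i\Phi_i$ and $\int w_p\cdot\Phi_i=p_i$. By \eqref{var}, $dJ(z_p)[\zeta]=\sum\lambda_i\int\varphi\cdot\Phi_i$, and taking $\zeta=\partial_{p_i}z_p$ shows that $\lambda=\nabla F$. Statement 2 persists for small $p$ by continuity. Statement 3 is \eqref{torque}, with $X_i=-\int\Phi_i\cdot(x^\perp\cdot\nabla u_{z_p})$.
\end{proof}

We decrease the exponent in the definition of $m$ so that $e^{-\gamma\lx}\ls m$. Then \eqref{taylor} and \eqref{shift} hold at $z_0=z_p$. We recall the inequality of \L ojasiewicz \cite{Loj}: since $F$ is analytic with $F(0)=0$ and $\nabla F(0)=0$, there is $\theta\in(0,1]$ such that
\begin{equation}\label{loj}
|F(p)|\ls|\nabla F(p)|^{1+\theta}\qquad\text{for small }p .
\end{equation}

\subsection{A substitute for the \L ojasiewicz--Simon inequality}

We say that $u$ is \emph{$\eps$-close to $W$} if it is $(\eps,1/\eps)$-flat about $0$ and $|u-W|\leq\eps$ in $B_{2/\eps}$.

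\begin{proposition}\label{local}
Let $u$ be admissible and $\eps$-close to $W$, with $\eps$ small enough, and let $\CE(u)\leq K$. Then $u=u_z$ with $z=(h,w)=z_p+\zeta$, where $\zeta$ is adapted, $\varphi$ is orthogonal to the $\Phi_i$, and $|p|+|\zeta|_\infty\ls\eps^{1/2}$. Moreover,
\begin{gather}
c\|\zeta\|^2\leq J(z)-F(p)\leq C\|\zeta\|^2,\label{L1}\\
\|\zeta\|^2\ls\|h-h_\infty\|_{L^2}D^{1/2}+D .\label{L2}
\end{gather}
If in addition $\|\zeta\|$ and $D$ are small enough, then
\begin{equation}\label{L3}
|\tau(p)|\ls\|\zeta\|+D^{1/2},\qquad\|\zeta\|^2\leq CJ(z)+CD^{\frac{1+\theta}2},\qquad|J(z)|\ls\|\zeta\|^2+D^{\frac{1+\theta}2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $p_i=\int(u-W)\cdot\Phi_i$, and construct $h$ as in Lemma \ref{chart} with $W+w_p$ in place of $Q$. Since $\Psi$ is the identity on the supports of the $\Phi_i$, this gives the decomposition. By Lemma \ref{red}, $dJ(z_p)[\zeta]=0$. So \eqref{taylor} shows that $dJ(z_p+\lambda\zeta)[\zeta]$ is comparable to $\lambda\|\zeta\|^2$ for $\lambda\in[0,1]$. This proves \eqref{L1}. In particular $\|\zeta\|$ is bounded, and Lemma \ref{force} applies with $\Theta=\|\zeta\|$.

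To prove \eqref{L2}, assume $\zeta\neq0$ and put $d=\|h-h_\infty\|_{L^2}=\|g-g_\infty\|_{L^2}$ and $L_0=1+d/\|\zeta\|$. Then $|g_\infty|\ls\|\zeta\|+(d\|\zeta\|)^{1/2}\ls L_0^{1/2}\|\zeta\|$. We use \eqref{dual}, and \eqref{b} with $L=AL_0$, where $A\geq1$:
\[
c\|\zeta\|^2\leq dJ(z)[\zeta]\ls A^{1/2}D^{1/2}(d+\|\zeta\|)+A^{-1/2}\|\zeta\|^2 .
\]
Taking $A$ large gives \eqref{L2}.

Next, apply \eqref{taylor} with $\tilde\zeta=\partial_{p_i}z_p$, for which $|\tilde M|\ls1$ and $|\tilde\omega|\ls m$. Differentiating the identity $dJ(z_p)[\zeta]=0$ in $p$, with $\zeta$ fixed, shows that $d^2J(z_p)[\zeta,\tilde\zeta]=0$. Together with \eqref{dual}, this gives
\[
\partial_iF(p)=b\cdot\partial_iy(p)+O(D^{1/2}+\|\zeta\|^2).
\]
Because $N\leq3$, the kernel of $b\mapsto\sum b_j\nu_j$ is spanned by $\sigma=(\sigma_j)_j$. Thus \eqref{b} gives $b=\alpha\sigma+O(D^{1/2})$ with $|\alpha|\ls|b|$, and
\begin{equation}\label{gradF}
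\nabla F(p)=\alpha\nabla\tau(p)+\varrho,\qquad|\varrho|\ls D^{1/2}+\|\zeta\|^2 .
\end{equation}
By \eqref{b} with $L=1$ we obtain $|\tau|\ls|\nabla F|\ls\|\zeta\|+D^{1/2}$, which is the first bound in \eqref{L3}.

We now rotate the core by setting $\hat p=p-\alpha X(p)$. Since $\nabla\tau=D^2F\,X+DX^T\nabla F$, \eqref{gradF} gives
\[
\nabla F(\hat p)=\nabla F(p)-\alpha D^2F(p)X(p)+O(\alpha^2)=\varrho+O(|\alpha||\nabla F(p)|+\alpha^2)=O(|\varrho|+\alpha^2).
\]
Also $|F(p)-F(\hat p)|\ls|\alpha||\nabla F(p)|+\alpha^2\ls\alpha^2+|\varrho|^2$. We apply \eqref{loj} at $\hat p$ and then \eqref{b}. For every $L\geq1$,
\[
|F(p)|\ls\alpha^2+|\varrho|^{1+\theta}\ls LD+L^{-1}\|\zeta\|^2+D^{\frac{1+\theta}2}+\|\zeta\|^{2+2\theta}.
\]
Fix $L$ large. When $\|\zeta\|$ is small, the terms containing $\zeta$ are absorbed in \eqref{L1}. This gives the other two bounds in \eqref{L3}.
\end{proof}

\subsection{The position of the arms}

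We return to the fixed model $Q$ and describe the arms in a frame which does not move with the junction. Let $u\in Q+H^2$ be admissible and $(\eps_0,R)$-flat about $\xi$, and let $\ell\geq C(R+|\xi|)$ with $C$ large. For $s\geq\ell$, the $j$-th interface lies in $\{|r|\leq\mu s/8\}$. Let $\eta$ be a cut-off equal to $1$ on $[-\frac\mu4,\frac\mu4]$ and supported in $[-\frac\mu2,\frac\mu2]$. We define $H_j(s)$ as the unique solution near the interface of
\begin{equation}\label{defH}
\int\big(u(s,r+H_j)-q_j(r)\big)\cdot q_j'(r)\,\eta(r/s)\,dr=0 .
\end{equation}
With norms taken over $|r|<\mu s$, put
\[
\pi_j(s)=\|u(s,\cdot)-q_j(\cdot-H_j(s))\|_{H^1},\qquad\Gamma=\sum_j\int_\ell^\infty\big(\|u_s(s,\cdot)\|_{L^2}^2+\pi_j(s)^2\big)ds .
\]

Suppose that $u(\xi+\cdot)=u_z$ with $z=(h,w)=z_p+\zeta$ as in Proposition \ref{local}. Then $h_{\infty,j}=-\xi\cdot\nu_j$. For $s\geq\ell$ and $s'=s-\xi\cdot\be_j$, equation \eqref{defH} gives
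\[
|H_j(s)-\xi\cdot\nu_j-h_j(s')|\ls\|\varphi(s',\cdot)\|_{L^2}+e^{-cs}.
\]
Using Poincar\'e's inequality on $(0,3\ell)$, the trace inequality and $\sum\sigma_j\nu_j=0$, we deduce
\begin{equation}\label{cmp}
\begin{gathered}
\Gamma\ls\|\zeta\|^2+e^{-c\ell},\qquad\|h-h_\infty\|_{L^2}\ls\|H\|_{L^2(\ell,\infty)}+\ell\|\zeta\|+e^{-c\ell},\\
\Big|\sum_j\sigma_jH_j(\ell)\Big|\ls|\tau(p)|+\ell^{1/2}\|\zeta\|+e^{-c\ell}.
\end{gathered}
\end{equation}
The same holds in the coordinates of Lemma \ref{chart}, with $\zeta=z$ and $\tau=0$. In particular, if the energy is bounded, then
\begin{equation}\label{crude}
\Gamma+\ell^{-1/2}\Big|\sum_j\sigma_jH_j(\ell)\Big|\ls1 .
\end{equation}

If \eqref{L3} holds and $\CG:=\CE(u)-\CE(W)\geq0$, then \eqref{L2}, \eqref{L3} and \eqref{cmp} yield
\begin{gather}
\Gamma^{1/2}+\ell^{-1/2}\Big|\sum_j\sigma_jH_j(\ell)\Big|\ls Y:=\CG^{1/2}+D^{1/4}+\ell D^{1/2}+e^{-c\ell},\label{A}\\
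\CG\ls\|H\|_{L^2(\ell,\infty)}D^{1/2}+\ell^2D+D^{\frac{1+\theta}2}+e^{-c\ell}.\label{B}
\end{gather}
The next lemma shows that these two inequalities hold along the flow, even at times when $u$ is not known to be close to a stationary wave. Let $\CL(t)=\int_1^tD^{1/2}$ be the length of the trajectory.

\begin{lemma}\label{along}
Assume condition 1 of Theorem \ref{T1}. Then $\CE(u(t))$ has a finite limit $\CE_\infty$, and $|\xi(t)|\ls1+\CL(t)$ for large $t$. Moreover, there are $C$ and $\theta>0$ such that \eqref{A} and \eqref{B} hold, with $\CG=\CE(u(t))-\CE_\infty$ and with uniform constants, whenever $t\geq C$ and $\ell\geq C(1+\CL(t))$.
\end{lemma}

\begin{proof}
After a shift in time, $u(t)$ is admissible and flat for all $t\geq1$. The energy is bounded below by \eqref{small}, so it has a limit.

\emph{The motion of the core.} Let $B$ be a disc centered at $\xi(t)$ whose radius is a large multiple of $R$. If $|\xi(t)-\xi(t')|$ is large enough, then on $B$ the map $u(t')$ is close either to a well or to a single interface with profile $q_i$. On the other hand, on $B$ the map $u(t)$ comes close to three wells if $N=3$, and has slices close to each of the two different profiles if $N=2$. For small $\eps_0$, the two maps thus differ by a fixed amount at some point. Being uniformly Lipschitz, they satisfy $\|u(t)-u(t')\|_{L^2}\geq c$. Dividing $[1,t]$ into intervals on which $\CL$ increases by less than $c$, we obtain $|\xi(t)|\ls1+\CL(t)$.

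Equation \eqref{defH} gives $\|H(1)\|_{L^1\cap L^2(\ell,\infty)}\ls1$ for large $\ell$, as well as $\|\partial_tH\|_{L^2}\ls D^{1/2}$. Hence $\|H(t)\|_{L^2(\ell,\infty)}\ls\ell$ if $\ell\geq C(1+\CL(t))$. By \eqref{cmp}, the quantity $d$ of Lemma \ref{chart} satisfies $d\ls\ell$.

\emph{The two inequalities.} Suppose that, for each $n$, one of them fails at some $t_n\geq n$ and $\ell_n\geq n(1+\CL(t_n))$, with multiplicative constant $n$ and with $\theta=c=1/n$. The left-hand sides are bounded, by \eqref{crude}. This forces $\ell_nD(t_n)^{1/2}\to0$.

Let $u_n=u(t_n,\xi(t_n)+\cdot)$. A subsequence converges in $C^2_{\rm loc}$ to a solution of \eqref{stat}. Since $d_nD(t_n)^{1/2}\to0$, estimate \eqref{tail} gives
\[
\limsup_{n\to\infty}\Big(\int_L^\infty|h_n'|^2+\int_{\lx>L}|\omega_{z_n}|^2\Big)\leq Ce^{-cL}.
\]
The integrands are uniformly Lipschitz far from the origin, so they are also uniformly small there. By Lemma \ref{ends}, after a bounded change of the centers, the limit is a stationary wave $W$. For every $\eps$, the map $u_n$ is $\eps$-close to $W$ when $n$ is large.

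We apply Proposition \ref{local}. By \eqref{L2} and \eqref{cmp}, $\|\zeta_n\|^2\ls\ell_nD(t_n)^{1/2}\to0$. So \eqref{L3} holds, and it shows that $\CE(W)=\lim\CE(u_n)=\CE_\infty$. Therefore \eqref{A} and \eqref{B} hold for large $n$, with constants depending only on $W$. This is a contradiction.
\end{proof}

\subsection{The trajectory has finite length}

\begin{proposition}\label{decay}
Let $u$ be a solution on $[1,T_*]$, with $T_*\leq\infty$ and $u(1)\in Q+L^1\cap H^2$. Suppose that, for some constants $K$ and $\CE_*$:
\begin{itemize}
\item $u(t)$ is admissible and $(\eps_0,K)$-flat about a point $\xi(t)$ with $|\xi(t)|\leq K(1+\CL(t))$;
\item $\CG(t):=\CE(u(t))-\CE_*$ lies in $[0,K]$;
\item for $\ell\geq K(1+\CL(t))$, \eqref{A} and \eqref{B} hold and $\|H(1)\|_{L^1(\ell,\infty)}\leq K$.
\end{itemize}
Put $\beta_n=(2^n\CG(2^n))^{1/2}$ and $\Lambda_n=1+\sum_{i=0}^n\beta_i$. There are $n_0,x_0,\kappa,C>0$, depending only on the constants in the hypotheses, such that if $\Lambda_{n_1}\leq x_02^{n_1/2}$ for some $n_1\geq n_0$, then
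\[
\beta_n\leq C\Lambda_{n_1}2^{-\kappa(n-n_1)}\qquad\text{for all }n\geq n_1\text{ with }2^n\leq T_* .
\]
\end{proposition}

\begin{proof}
By \eqref{diss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{len}
\int_{2^n}^{2^{n+1}}D^{1/2}\leq\beta_n .
\end{equation}
Let $T=2^n$ with $2T\leq T_*$. Put $\ell=C(\Lambda_n+T^{1/3})$, and assume that $\ell\leq T^{1/2}$. Since $1+\CL(2T)\leq\Lambda_n$, the hypotheses can be used with this $\ell$ on the whole interval $[1,2T]$.

\emph{Step 1: the equation for $H$.} Define
\[
B_j=-\int u_s\cdot u_r\,\eta(r/s)\,dr,\qquad P_j=-\int u_t\cdot u_r\,\eta(r/s)\,dr .
\]
The function $q_j'(r-H_j)\eta((r-H_j)/s)$ differs from $u_r\,\eta(r/s)$ by $O(\pi_j+e^{-cs})$ in $L^2(dr)$. Differentiating \eqref{defH} in $t$ and in $s$ therefore gives
\begin{align*}
\sigma_j\partial_tH_j&=P_j+O\big(\|u_t\|_{L^2(dr)}(\pi_j+e^{-cs})\big),\\
\sigma_j\partial_sH_j&=B_j+O\big(\|u_s\|_{L^2(dr)}\pi_j+e^{-cs}\big).
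\end{align*}
The identity $\operatorname{div}\sT=-u_t\cdot\nabla u$ contains the equation $u_t\cdot u_r=\partial_s(u_s\cdot u_r)-\partial_r(e(u)-|u_r|^2)$. Multiply it by $\eta(r/s)$ and integrate in $r$. Since $\nabla\eta(r/s)$ is $O(1/s)$ and is supported away from the interface,
\[
\|P_j-\partial_sB_j\|_{L^1(\ell,\infty)}\ls(\Gamma+e^{-c\ell})/\ell .
\]
Next we use \eqref{mom}. By Lemma \ref{chart}, the $L^2$ norm of $\nabla u$ is $O(\ell^{1/2})$ on $\{\lx<\ell\}$. On the complement, the $L^2$ norm of $\nabla u-\sum_j\eta(r/s)\,u_r\otimes\nu_j$ is $O(1)$. Hence
\[
\Big|\sum_j\nu_j\int_\ell^\infty P_j\,ds\Big|\ls\ell^{1/2}D^{1/2}.
\]
By \eqref{crude} and \eqref{A}, $\Gamma+e^{-c\ell}\ls Y$. Since $B_j\to0$ as $s\to\infty$, we have obtained on $(\ell,+\infty)$
\begin{equation}\label{heat}
\begin{gathered}
\sigma_j\partial_tH_j=\partial_sB_j+n_j,\qquad B_j=\sigma_j\partial_sH_j+\tilde n_j,\\
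\|n\|_{L^1}+\Big|\sum_jB_j(\ell)\nu_j\Big|\ls\ell^{1/2}D^{1/2}+Y/\ell,\qquad\|\tilde n\|_{L^1}\ls Y .
\end{gathered}
\end{equation}

\emph{Step 2: duality.} The vector $H$ is determined by $\sum\sigma_jH_j$ and by the differences $H_i-H_j$. Each of these functions, call it $U$, satisfies $U_t=B_s+n$ and $B=U_s+\tilde n$, where $B,n,\tilde n$ are the corresponding combinations. For the sum, \eqref{A} gives $|U(\ell)|\ls\ell^{1/2}Y$. For a difference,
\[
|B(\ell)|=\Big|\frac{B_i(\ell)}{\sigma_i}-\frac{B_j(\ell)}{\sigma_j}\Big|\ls\Big|\sum_lB_l(\ell)\nu_l\Big|,
\]
because the right-hand side vanishes only on the multiples of $\sigma$.

Fix $t\in[T,2T]$. Let $\phi$ solve the backward heat equation on $(\ell,+\infty)$ with $\|\phi(t)\|_{L^2}=1$. We impose the Dirichlet condition for the sum and the Neumann condition for the differences. Then $\|\phi(t')\|_{L^\infty}\ls(t-t')^{-1/4}$ and $\|\phi_s(t')\|_{L^\infty}\ls(t-t')^{-3/4}$, and
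\[
\frac d{dt'}\int_\ell^\infty U\phi=\int_\ell^\infty(n\phi-\tilde n\phi_s)+U(\ell)\phi_s(\ell)-B(\ell)\phi(\ell).
\]
We have $(t-t')^{-1/4}\ls T^{1/2}(t-t')^{-3/4}$ and $T^{1/2}/\ell\leq\ell^{1/2}$. So \eqref{heat} gives
\[
\|H(t)\|_{L^2(\ell,\infty)}\ls T^{-1/4}+\ell^{1/2}\int_1^t(t-t')^{-3/4}\big(Y+T^{1/2}D^{1/2}\big)dt' .
\]
Now $\int_1^{2T}\CG^{1/2}\leq\sum_{i\leq n}2^{i/2}\beta_i$, $D^{1/4}\leq T^{-1/2}+T^{1/2}D^{1/2}$ and $T^{1/3}\leq\ell\leq T^{1/2}$. With \eqref{len}, it follows that
\[
\int_1^{2T}\big(Y+T^{1/2}D^{1/2}\big)\ls T^{1/2}\Lambda_n .
\]
Integrating in $t$, we conclude that
\begin{equation}\label{gain}
\frac1T\int_T^{2T}\|H(t)\|_{L^2(\ell,\infty)}\,dt\ls\big(\ell/T^{1/2}\big)^{1/2}\Lambda_n .
\end{equation}

\emph{Step 3: iteration.} We also have $\int_T^{2T}D\leq\Lambda_n^2/T$. Choose $t\in[T,2T]$ at which both $\|H\|_{L^2}$ and $D$ are at most three times their averages. Since $\CG$ is non-increasing, \eqref{B} and \eqref{gain} give
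\[
\beta_{n+1}^2\leq2T\CG(t)\ls\Big(\big(\ell/T^{1/2}\big)^{1/2}+T^{-\theta}\Big)\Lambda_n^2 .
\]
Put $x_n=2^{-n/2}\Lambda_n$ and $\kappa_0=\min\{1/24,\theta/2\}$. We have shown that
\begin{equation}\label{rec}
\Lambda_{n+1}-\Lambda_n=\beta_{n+1}\leq C\big(x_n^{1/4}+2^{-\kappa_0n}\big)\Lambda_n .
\end{equation}
This holds whenever $x_n\leq x_0$ and $n\geq n_0$, for suitable $x_0$ and $n_0$, since then $\ell\leq T^{1/2}$. After decreasing $x_0$ and increasing $n_0$, \eqref{rec} implies $x_{n+1}\leq2^{-1/4}x_n$. By induction, $x_n\leq2^{-(n-n_1)/4}x_0$. The coefficients in \eqref{rec} thus decay geometrically. Hence $\Lambda_n\leq C\Lambda_{n_1}$, and \eqref{rec} gives the bound on $\beta_n$.
\end{proof}

\section{Completion of the proofs}

\subsection{Proof of Theorem \ref{T1}}

Clearly 2 implies 1. Assume 1. After a shift in time, Lemma \ref{along} allows us to apply Proposition \ref{decay} with $T_*=\infty$ and $\CE_*=\CE_\infty$. Since $\CG(t)\to0$, we have $2^{-n/2}\Lambda_n\to0$, so a suitable $n_1$ exists. By \eqref{len},
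\[
\int_t^\infty\|\partial_tu\|_{L^2}=O(t^{-\kappa}).
\]
Therefore $u(t)$ converges in $L^2$, at this rate, to a bounded solution $W\in Q+L^2$ of \eqref{stat}. Being Lipschitz, $W-Q$ tends to zero at infinity, so $W$ is a stationary wave by Lemma \ref{ends}. Finally, $u-W$ solves a linear parabolic system with smooth bounded coefficients, which upgrades the convergence to $H^2$. \qed

\subsection{Proof of Theorem \ref{T2}}

It is obvious that 3 implies 2.

\emph{2 implies 1.} Let $v\in H^1$ with $\|v\|_*$ small, and let $u_0=W+v$. The solution stays uniformly close to $W$. By Theorem \ref{T1} it converges to a stationary wave $W_\infty$, which is $\eps$-close to $W$. Applied to $W_\infty$, for which $D=0$, estimates \eqref{L2} and \eqref{L3} give $\CE(W_\infty)=\CE(W)$. Hence $\CE(u_0)\geq\CE(W)$.

\emph{1 implies that $F\geq0$ near $0$.} Suppose that $F(p')<0$ for arbitrarily small $p'$. Let $p$ minimize $F(p)+A|p-p'|^2$ near $0$, where $A$ is large and fixed. Since $F(p)\geq-C|p|^2$, we have $|p|\leq2|p'|$. Moreover $F(p)<0$ and
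\[
|\nabla F(p)|^2=4A^2|p-p'|^2\leq4A|F(p)| .
\]
By Lemma \ref{red}, $\tau(p)^2\ls|F(p)|$. Write $y_j(p)=\xi\cdot\nu_j+\tau(p)/\sum_i\sigma_i$. Let every $g_j$ pass linearly from $0$ to $-\tau(p)/\sum_i\sigma_i$ on $[2S,2S+L]$, and put $z=z_p+(g,0)$. By \eqref{shift},
\[
J(z)\leq F(p)+C\tau(p)^2/L<0
\]
for a large fixed $L$. But $u_z(\xi+\cdot)-W$ lies in $H^1$ and has norm $O(|p|)$ in $L^1\cap L^\infty$. This contradicts 1.

\emph{$F\geq0$ implies 3.} Fix a small $\eps_1>0$. By parabolic regularity, $u(t)-W$ is $O(\delta)$ in $L^1\cap L^\infty$ for $t\leq2$, and in $H^2$ for $1\leq t\leq2$. Let $[1,T_*)$ be the maximal interval on which $\|u(t)-W\|_{L^2\cap L^\infty}<\eps_1$.

On this interval Proposition \ref{local} applies. By \eqref{L1} and \eqref{diss}, the quantity $\CG=\CE(u(t))-\CE(W)$ satisfies
\[
c\|\zeta\|^2\leq\CG\leq C\delta^2,
\]
and $D\ls\delta^2$. So \eqref{L3}, \eqref{A} and \eqref{B} hold. The hypotheses of Proposition \ref{decay} are thus satisfied with $\xi=0$ and with constants independent of $\delta$ and $T_*$.

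Fix $n_1\geq n_0$ with $x_02^{n_1/2}\geq2$. For small $\delta$ we have $\Lambda_{n_1}\leq2$. Therefore
\[
\beta_n\ls\min\{\delta2^{n/2},2^{-\kappa n}\}\qquad\text{whenever }2^n\leq T_* .
\]
By \eqref{len}, $\CL(T_*)\ls\delta^{\kappa'}$ for some $\kappa'>0$. This bounds $u(t)-W$ in $L^2$, and then in $L^\infty$ by parabolic regularity. For small $\delta$ it follows that $T_*=\infty$. The convergence and its rate are obtained as in Theorem \ref{T1}. Since $\CG\to0$, we have $\CE(W_\infty)=\CE(W)$. \qed

\subsection{Proof of Theorem \ref{T3}}

We use the following known fact (see \cite[Section 2.1]{OB} and \cite{ABG,Sch}): under the strict triangle inequalities between the tensions, minimizing sequences of $E$ from $a_j$ to $a_{j+1}$ are compact in $H^1$ up to translations. For $N=3$ these inequalities follow from \eqref{young}.

\begin{lemma}\label{strip}
Let $L_n\to\infty$, and let $u_n$ be bounded in $C^3$ on the strips $\{|s|<L_n\}$. Assume that $\|f(u_n)\|_{L^2}\to0$ there and that $\CX_j(u_n;(-L_n,L_n))\leq K$. After translations in $r$, a subsequence converges, uniformly on every strip $\{|s|\leq L\}$, to a map $Z$ which is either a defect or a minimizing heteroclinic. Moreover, $\CX_j(Z;\R)\leq\liminf\CX_j(u_n;(-L_n,L_n))$.
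\end{lemma}

\begin{proof}
On a long but fixed interval there is a slice with small excess, which is therefore close in $H^1$ to a minimizer. Translate in $r$ so as to center this minimizer. Then $u_n-q_j$ is bounded in $H^1$ on every strip. A subsequence converges locally to a solution $Z$ whose slices go from $a_j$ to $a_{j+1}$, and Fatou's lemma gives the inequality.

Suppose that the convergence is not uniform on some strip. Then translates of $u_n$ by $r_n\to\pm\infty$ converge locally to a non-constant solution $Z'$. Each slice of $Z$ already has energy at least $\sigma_j$, so $\int_{\R^2}e(Z')\leq K$. The Pohozaev identity in the plane gives $\int V(Z')=0$, so $Z'$ is constant. This is a contradiction.
\end{proof}

We say that a map is \emph{$\eps$-flat at $s$} if, on $[s-1,s+1]\times\R$, it is uniformly within $\eps$ of a minimizing heteroclinic. If this holds for all $s$ in an interval and $\eps$ is small, then the heteroclinic is the same up to translation. The translation can be chosen to be a $C\eps$-Lipschitz function of $s$.

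\begin{remark}\label{gap}
By Lemma \ref{strip}, a defect $Z$ with small excess is $\eps$-flat at every $s$, with $\eps$ small. We can then write $Z(s,r+h(s))=q(r)+w$ on the whole plane, with $z=(h,w)$ adapted. The computation on $K_j$ in Lemma \ref{coer} now applies everywhere. It gives $\|h'\|_{L^2}^2+\|w\|_{H^1}^2\ls\CX_j(Z;\R)<\infty$, and then $0=dJ(z)[z]\geq c(\|h'\|_{L^2}^2+\|w\|_{H^1}^2)$. So $Z$ has zero excess, which is absurd. Hence $\delta_*>0$.
\end{remark}

Let $E_0=\CE(u(t_0))-\Fm<\delta_*$. The energy is bounded below, so $D(t)\to0$. Let $R(t)$ be the infimum of the $R$ for which $u(t)$ is $(\eps_0,R)$-flat about some point. It is finite, because $u(t)-Q$ vanishes at infinity. By Theorem \ref{T1}, it suffices to exclude a sequence $t_n\to\infty$ with $R(t_n)\to\infty$. Assume that one exists, and put $u_n=u(t_n)$.

\medskip\noindent\textbf{The case $N=2$.} Here $\CE$ and $\CX_1(\cdot\,;\R)$ differ by a constant. Let $\Fm'$ be the infimum of the excess, so that $\CX_1(u_n;\R)\leq\Fm'+E_0$. Fix $\eps$ much smaller than $\eps_0$. The set of $s$ at which $u_n$ is not $\eps$-flat is non-empty, since the two ends carry different profiles. We claim that its diameter is bounded.

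Otherwise it contains, along a subsequence, two points whose distance tends to infinity. In the middle third between them there is a slice whose excess tends to zero. This slice is $H^1$-close to a translate of $q_1$ or of $q_2(-\,\cdot)$. On one side of it, $u_n$ thus connects the two different profiles. That half of $u_n$ can be completed to a map in $Q+H^1$ at a cost $o(1)$, by interpolating to the heteroclinic and then translating it very slowly. So this half has excess at least $\Fm'-o(1)$. By Lemma \ref{strip}, the other half produces a defect with excess at most $E_0$. This contradicts $E_0<\delta_*$ and proves the claim.

We now apply Lemma \ref{strip} at a point of the non-flat set. It gives uniform convergence on a strip containing that set, and $u_n$ is $\eps$-flat outside the strip. Hence $R(t_n)$ is bounded along a subsequence, a contradiction.

\medskip\noindent\textbf{The case $N=3$.} Translate $u_n$ so that it is $(\eps_0,R_n)$-flat about $0$, where $R_n=R(t_n)+1$. We shall prove that it is $(\eps_0,R_n/2)$-flat about another point, which is a contradiction.

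\emph{Step 1: cutting along half-lines.} Consider a half-line at distance at least $cR_n$ from the origin. Suppose that $u_n$ is within $2\eps_0$ of a well $a$ at all points $x$ whose distance to the half-line is at most $c|x|$. Multiply $f(u_n)$ by $u_n-a$ and by a weight which decays slowly and exponentially with this distance, cut off at distance $c|x|$. Since $D(t_n)\to0$ and $D^2V(a)>0$, we find that $u_n-a\to0$ in $H^1$ on the unit neighborhood of the half-line.

We may therefore set $u_n=a$ along the half-line. This changes the map uniformly by $o(1)$, and changes $\CE$ and $\|f\|_{L^2}$ by $o(1)$. We do this on the boundaries of the sectors $\Omega_j$, for $\lx\geq2R_n$. The slices of $\Omega_j$ with $s\geq2R_n$, extended by constants, then have energy at least $\sigma_j$. Consequently,
\begin{equation}\label{upper}
\int_{\lx<2R_n}e(u_n)\leq2R_n\sum_j\sigma_j+O(1).
\end{equation}

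\emph{Step 2: the blow-down is a triod.} Let $P=\{\lx<2\}$. By Baldo's compactness and lower semicontinuity theorem \cite{Bal}, a subsequence of $u_n(R_n\,\cdot)$ converges in $L^1(P)$ to a partition into three phases. If $I_j$ is the interface between $a_j$ and $a_{j+1}$, then every open set $O\subset P$ satisfies
\[
\sum_j\sigma_j\mathcal H^1(I_j\cap O)\leq\liminf R_n^{-1}\int_{R_nO}e(u_n).
\]
We use a paired calibration, as in \cite{LM}. By \eqref{young} there are vectors $c_j$ with $c_{j+1}-c_j=\sigma_j\nu_j$. Let $A$ be the vector field equal to $c_j$ on the $j$-th phase. Near the $j$-th side of $P$ only the phases $j$ and $j+1$ occur, and $c_j\cdot\be_j=c_{j+1}\cdot\be_j$. So the flux of $A$ through $\partial P$ is the same as for the straight triod centered at $0$. If $\mathbf n$ is the unit normal to $I_j$ pointing into the phase $j+1$, then \eqref{upper} gives
\[
2\sum_j\sigma_j=\int_P\operatorname{div}A=\sum_j\sigma_j\int_{I_j}\nu_j\cdot\mathbf n\leq\sum_j\sigma_j\mathcal H^1(I_j)\leq2\sum_j\sigma_j .
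\]
Hence $\mathbf n=\nu_j$ on $I_j$, and the rescaled energy measures converge to $\sum\sigma_j\mathcal H^1|_{I_j}$. In particular, $\nabla A$ is symmetric and non-negative. Thus $A$ is the gradient of a convex function, which must be a maximum of three affine functions. The partition is therefore a triod with directions $\be_j$ and some center $x_*$. Flatness outside the unit disc gives $|x_*|\ls\eps_0$.

\emph{Step 3: away from the triod.} In a rescaled disc contained in one phase, the energy of $u_n$ is $o(R_n)$. So there is a concentric circle, with radius comparable to $R_n$, on which the energy is $o(1)$. On this circle $u_n$ is uniformly close to a well. Replace $u_n$ inside by this well, interpolating in a unit collar. By the definition of $\Fm$, the energy of $u_n$ inside the circle is at most $E_0+o(1)$.

Local limits of translates of $u_n$ are then solutions of finite energy, and hence wells, by the Pohozaev identity. Therefore $u_n(R_n\,\cdot)$ converges uniformly on compact subsets of each phase.

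\emph{Step 4: along the arms.} Move the origin to $R_nx_*$, and choose $\lambda>0$ such that $\Omega_j\setminus B_{1/2}\subset\{s>3\lambda\}$. By Step 3 and the flatness outside $B_{R_n}$, Step 1 applies to the boundaries of the new sectors, for $\lx\geq\lambda R_n$. Let $\tilde u_n$ be the resulting map on $\Omega_j\cap\{s\geq\lambda R_n\}$, with its slices extended by constants.

By the convergence of the energies, there is $s_n\in[\lambda R_n,2\lambda R_n]$ with $E(\tilde u_n(s_n,\cdot))\to\sigma_j$. This slice is $H^1$-close to a translate of $q_j$ by an amount $o(R_n)$. Beyond $s_n$, replace the $j$-th arm by this translate, cut off near $\partial\Omega_j$ and bent very slowly to its position at infinity. The new arm has excess $o(1)$. By the definition of $\Fm$,
\[
\CX_j(\tilde u_n;(s_n,\infty))\leq E_0+o(1).
\]
Since $E_0<\delta_*$, Lemma \ref{strip} shows that, for every $\eps>0$ and all large $n$, $\tilde u_n$ is $\eps$-flat at every $s\geq3\lambda R_n$. At $s=3\lambda R_n$ the interface is at distance $o(R_n)$ from the axis. Thus $u_n$ is $(\eps_0,R_n/2)$-flat about the new origin, which completes the proof. \qed

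\end{document}
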